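\documentclass[oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Ran}{\mathrm{Ran}}

\begin{document}

\title{A short proof of Klaja's theorem on rank one perturbations without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klaja showed that a bounded diagonal operator $D$ with a cyclic vector and perfect spectrum has arbitrarily small rank one perturbations $D+u\otimes v$ with the same spectrum and no eigenvalues. We give a short proof, by partial fractions and Baire's theorem, in which $u$ may be any vector whose coordinates are all nonzero.
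\end{abstract}

\section{Introduction}

Let $H$ be a complex Hilbert space with an orthonormal basis $(e_i)_{i\in\N}$, where $\N=\{1,2,\dots\}$, and write $x_i=\ps{x}{e_i}$ for the coordinates of $x\in H$. Given $u,v\in H$, the operator $x\mapsto\ps{x}{v}u$ is written $u\otimes v$; its norm is $\norm{u}\norm{v}$. Throughout, $D$ is a diagonal operator, with
$$
De_i=\lambda_ie_i,\qquad \Lambda=\{\lambda_i:i\in\N\},\qquad \sigma(D)=\overline{\Lambda}.
$$

The operators $D+u\otimes v$ have been studied mostly for their invariant subspaces; see \cite{FJKP,FX,GG}, and the recent preprint \cite{GJWZ}, which treats all trace class perturbations of subnormal operators. An eigenvector spans an invariant subspace, but Stampfli \cite{Sta} found an operator of this form which has none. Ionascu asked how general this phenomenon is.

\begin{question}[\cite{Ion}]
Given $D$, can $u$ and $v$ be chosen so that $D+u\otimes v$ has the same spectrum as $D$ and has no eigenvalues?
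\end{question}

He showed that a repeated eigenvalue of $D$ and an isolated point of $\sigma(D)$ are both obstructions. Klaja proved that there are no others.

\begin{theorem}[Klaja {\cite[Theorem 1.2]{Kla}}]\label{ThKlaja}
If $D$ is bounded, has a cyclic vector, and $\sigma(D)$ has no isolated points, then for every $\varepsilon>0$ there are $u,v\in H$ with $\norm{u\otimes v}<\varepsilon$ such that
\begin{enumerate}
\item $\sigma(D+u\otimes v)=\sigma(D)$,
\item $\sigma_p(D+u\otimes v)=\emptyset$.
\end{enumerate}
\end{theorem}

The proof in \cite{Kla}, the only one we know of, has two parts. The first and longer part rules out eigenvalues inside $\sigma(D)$. It constructs a vector $u$ which lies outside $\Ran(D-z)$ for every $z\in\sigma(D)$, using Lebesgue's density theorem, a covering theorem for null sets and a count of dyadic squares. The second part, due to W.~Alexandre, rules out eigenvalues outside $\sigma(D)$ by estimating the coefficients of an infinite product.

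The purpose of this note is to show that the first part can be dropped, and that rational functions suffice for the second. Since $u$ no longer has to be constructed, we obtain a stronger statement.

\begin{theorem}\label{ThMain}
Suppose that $D$ is bounded, that the $\lambda_i$ are distinct and that $\sigma(D)$ has no isolated points. Let $u\in H$ be any vector with $u_i\ne0$ for all $i$. Then there are vectors $v\in H$ of arbitrarily small norm such that $\sigma(D+u\otimes v)=\sigma(D)$ and $\sigma_p(D+u\otimes v)=\emptyset$.
\end{theorem}

Fix $D$ and $u$ as in Theorem \ref{ThMain}. To each finitely supported vector $v$ we attach the rational function
$$
f_v(z)=1-\sum_{i}\frac{u_i\overline{v_i}}{z-\lambda_i},
$$
and we set
$$
V=\{v\in H: v \text{ is finitely supported and } f_v \text{ has no zero in } \C\setminus\Lambda\}.
$$
Note that $0\in V$. We will show that a generic vector of the closure of $V$ gives an operator without eigenvalues.

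In Section 2 we see that an eigenvalue can occur for only two reasons: either $v$ lies in one of countably many closed sets disjoint from $V$, or some coordinate of $v$ is zero. Section 3 deals with the second possibility.

\begin{proposition}\label{PropPole}
For each $i\in\N$, the set $\{v\in V:v_i\neq0\}$ is dense in $V$.
\end{proposition}

Baire's theorem concludes the proof in Section 4, and Section 5 records that $D$ need not be bounded.

No result from the literature on perturbations is assumed, but three ideas are borrowed from it. The system \eqref{EqSystem} below is a form of Ionascu's eigenvalue criterion \cite{Ion}. Creating a pole with a small residue by means of a factor $(z-\mu)/(z-\lambda_i)$ is Alexandre's device \cite[Section 5]{Kla}. Excluding eigenvalues by compactness and Baire category is familiar for self-adjoint operators from the work of Gordon \cite{Gor}, del Rio, Makarov and Simon \cite{DMS}, and Simon \cite{Sim}. What we add is the choice of the set $V$. Alexandre places the zeros $\mu$ outside $\Lambda$, whereas we place them \emph{in} $\Lambda$, where $u\notin\Ran(D-\mu)$ holds automatically.

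\section{Some facts about eigenvalues and spectrum}

Consider the following system in the unknowns $z\in\C$ and $x\in H$:
\begin{equation}\label{EqSystem}
(z-\lambda_i)x_i=u_i\quad\text{for all } i\in\N,\qquad\qquad \ps{x}{v}=1.
\end{equation}
For $n\in\N$, let $F_n$ be the set of $v\in H$ for which \eqref{EqSystem} has a solution with $|z|\le n$ and $\norm{x}\le n$.

\begin{lemma}\label{LemEigen}
If $D+u\otimes v$ has an eigenvalue, then $v_i=0$ for some $i$ or $v\in F_n$ for some $n$.
\end{lemma}

\begin{proof}
An eigenvector $x$ for the eigenvalue $z$ satisfies $(z-D)x=\ps{x}{v}u$. If $\ps{x}{v}\ne0$, dividing $x$ by this number gives a solution of \eqref{EqSystem}. If $\ps{x}{v}=0$, then $x$ is an eigenvector of $D$. The $\lambda_i$ being distinct, $x$ is then a nonzero multiple of some $e_i$, and so $v_i=0$.
\end{proof}

\begin{lemma}\label{LemClosed}
Each $F_n$ is closed and disjoint from $V$.
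\end{lemma}

\begin{proof}
Let $v^{(m)}\in F_n$ converge to $v$, and let $(z_m,x^{(m)})$ be corresponding solutions. Along a subsequence, $z_m\to z$ and $x^{(m)}\to x$ weakly, with $|z|\le n$ and $\norm{x}\le n$. The equations \eqref{EqSystem} pass to the limit, the last one because $|\ps{x^{(m)}}{v}-1|\le n\norm{v-v^{(m)}}$. Hence $v\in F_n$.

Now let $v$ be finitely supported and let $(z,x)$ solve \eqref{EqSystem}. Since no $u_i$ is zero, we have $z\notin\Lambda$ and $x_i=u_i/(z-\lambda_i)$. Then $f_v(z)=1-\ps{x}{v}=0$, so $v\notin V$.
\end{proof}

As in \cite{Kla}, the equality of the spectra follows from the absence of eigenvalues. This is a case of Weyl's theorem, and we include the direct argument.

\begin{lemma}\label{LemSpectrum}
If $T=D+u\otimes v$ has no eigenvalues, then $\sigma(T)=\sigma(D)$.
\end{lemma}

\begin{proof}
A point $z\in\sigma(D)$ is not isolated in $\overline\Lambda$, so $\lambda_j\to z$ along some sequence of indices $j\to\infty$. Along it, $\norm{(T-z)e_j}\le|\lambda_j-z|+|v_j|\norm{u}\to0$, whence $z\in\sigma(T)$. If $z\notin\sigma(D)$, write
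$$
z-T=\bigl(I-(u\otimes v)(z-D)^{-1}\bigr)(z-D).
$$
The first factor is injective because $z-T$ is, and it differs from $I$ by an operator of rank at most one. It is therefore invertible, and $z\notin\sigma(T)$.
\end{proof}

\section{A rational function with one more pole}

By partial fractions, a rational function $g$ with $g(\infty)=1$, whose poles are simple and lie in $\Lambda$, equals $f_w$ for the finitely supported vector $w$ given by $u_j\overline{w_j}=-\operatorname{Res}(g,\lambda_j)$. Thus making the $i$-th coordinate nonzero amounts to creating a pole at $\lambda_i$.

\begin{proof}[Proof of Proposition \ref{PropPole}]
Let $v\in V$ with $v_i=0$. The function $f_v$ is holomorphic at $\lambda_i$ and is not identically zero. So $f_v(z)=(z-\lambda_i)^{k-1}h(z)$, where $k\ge1$ and the rational function $h$ is finite and nonzero at $\lambda_i$. For $\mu\in\Lambda\setminus\{\lambda_i\}$, put
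$$
g(z)=\Bigl(\frac{z-\mu}{z-\lambda_i}\Bigr)^{k}f_v(z)=\frac{(z-\mu)^kh(z)}{z-\lambda_i}.
$$
Then $g(\infty)=1$, the poles of $g$ are simple, and all its zeros and poles lie in $\Lambda$. Hence $g=f_w$ with $w\in V$, and the residues give
$$
\overline{w_i}=-\frac{(\lambda_i-\mu)^kh(\lambda_i)}{u_i}\neq0,
\qquad
\overline{w_j}=\Bigl(\frac{\lambda_j-\mu}{\lambda_j-\lambda_i}\Bigr)^{k}\,\overline{v_j}\quad(j\ne i).
$$
As $\lambda_i$ is not isolated in $\overline\Lambda$, we may let $\mu$ tend to $\lambda_i$ within $\Lambda\setminus\{\lambda_i\}$. Since $v$ is finitely supported, these formulas show that $w\to v$ in norm.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $X$ be the closure of $V$ in $H$; it is a complete metric space. By Lemma \ref{LemClosed} and Proposition \ref{PropPole}, the sets
$$
X\setminus F_n\quad(n\in\N),\qquad\qquad \{v\in X:v_i\ne0\}\quad(i\in\N)
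$$
are open and dense in $X$. By Baire's theorem their intersection is dense in $X$. Since $0\in X$, this intersection contains vectors $v$ of arbitrarily small norm. For any such $v$, the operator $D+u\otimes v$ has no eigenvalues by Lemma \ref{LemEigen}, and its spectrum is $\sigma(D)$ by Lemma \ref{LemSpectrum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThKlaja}]
Take for $u$ a cyclic vector of $D$. No $u_i$ is zero, since otherwise $e_i$ would be orthogonal to every $D^nu$. The $\lambda_i$ are distinct, since if $\lambda_i=\lambda_j$ with $i\ne j$, the same would be true of $\overline{u_j}e_i-\overline{u_i}e_j$. Theorem \ref{ThMain} now provides a suitable $v$ with $\norm{v}<\varepsilon/\norm{u}$.
\end{proof}

\begin{remark}
The argument neither uses nor reproves the existence of a vector lying outside all the ranges $\Ran(D-z)$, $z\in\sigma(D)$, which is \cite[Proposition 1.3]{Kla}. For example, Theorem \ref{ThMain} applies to $u_i=2^{-i}$, and this vector belongs to $\Ran(D-z)$ for almost every $z\in\C$, even when $\sigma(D)$ is a disc. Indeed, by the Borel--Cantelli lemma, almost every $z\notin\Lambda$ satisfies $|z-\lambda_i|\ge1/i$ for all large $i$.
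\end{remark}

\section{The unbounded case}

When $(\lambda_i)$ is unbounded, $D$ and $D+u\otimes v$ are defined on the domain $\{x\in H:\sum_i|\lambda_ix_i|^2<\infty\}$. Klaja \cite[Theorem 7.1]{Kla} obtains a perturbation without eigenvalues in this setting by splitting $D$ into bounded summands. The proof above applies as it stands, and also gives the equality of the spectra.

\begin{theorem}
Theorem \ref{ThMain} remains true for unbounded $D$.
\end{theorem}

\begin{proof}
The sets $V$ and $F_n$ are defined by coordinates, and no bound on the $\lambda_i$ enters Lemmas \ref{LemEigen} and \ref{LemClosed} or Proposition \ref{PropPole}. The proof of Lemma \ref{LemSpectrum} remains valid because the $e_j$ lie in the domain and, for $z\notin\overline\Lambda$, the operator $z-D$ maps the domain bijectively onto $H$ with bounded inverse. Baire's theorem then applies as before.
\end{proof}

\end{document}
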